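\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}

\title{An optimal bound between the shape and the wave-vector dependence of
X-ray induced dynamics in glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hard X-rays set the atoms of oxide glasses in motion. The characteristic time
of this dynamics has been reported to scale with the wave-vector as
$q^{-\alpha}$, with $\alpha\approx0.5$, both in a lithium-borate glass, where
the decay is stretched ($\beta<1$), and in silica, where it is compressed
($\beta\approx1.5$). This coincidence has suggested a common explanation. Here
we prove that $\alpha$ and $\beta$ are not independent if the decay reflects
stationary atomic displacements. With $\beta$ defined through the logarithmic
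width of the decay, $\beta^{-2}+(3/2-6/\pi^2)\alpha^2\geqslant1$ whenever the
past and future mobilities of an atom are not anticorrelated. This covers
independent photon absorptions in any frozen disorder. The bound is attained
for every $\alpha\leqslant1$, and at $\alpha=1/2$ it limits $\beta$ to about
1.13. A weaker bound holds with no condition on the mobilities. The
lithium-borate exponents are allowed, while the nominal exponents of silica
violate both bounds. The law fitted to silica is also excluded on a finite
$q$-range of experimental width, for all $\alpha\leqslant0.7$. If this law is
accurate, no stationary single-particle picture can account for both glasses.

\medskip\noindent PACS: 61.05.cf, 61.43.Fs, 61.80.Cb, 05.40.Fb
\end{abstract}

\section*{Introduction}

A disordered sample illuminated by coherent radiation produces a speckle
pattern that changes as its constituents rearrange. In X-ray Photon Correlation
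Spectroscopy (X-PCS), the intensity correlation of this pattern gives the
intermediate scattering function $\Phi_q(t)$ at the exchanged wave-vector $q$,
through $g_2(t)-1=A_q|\Phi_q(t)|^2$, where $A_q$ is the contrast \cite{Berne}.
The data are commonly fitted with a Kohlrausch-Williams-Watts (KWW) function,
\begin{equation}\label{kww}
\Phi_q(t)=\exp\{-[t/\tau(q)]^\beta\},\qquad \tau(q)\propto q^{-\alpha},
\end{equation}
and the two exponents are used to identify the motion. Diffusion gives
$(\alpha,\beta)=(2,1)$, while ageing gels show $(1,3/2)$ \cite{Cipelletti}.

In oxide glasses the beam itself drives the dynamics, with $\tau$ inversely
proportional to the flux \cite{Ruta}. This has led to expressing $1/\tau$ as a
number $N_\text{units}$ of units displaced by $1/q$ per absorbed photon
\cite{Pintori,Dallari19}. The main findings on the $q$-dependence are the
following.
a)~Dallari and coworkers \cite{Dallari19} measured $\alpha=0.5\pm0.2$ and
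$\beta<1$ in (Li$_2$O)$_{0.5}$(B$_2$O$_3$)$_{0.5}$ between 1 and 22~nm$^{-1}$.
They found that the same $\alpha$ describes the silica data of \cite{Ruta},
where $\beta\approx1.5$, and called for a single explanation.
b)~At small angles, the decay in silica has been attributed to hyperdiffusive,
L\'evy-distributed displacements of at least a few nanometres \cite{Dallari23}.
c)~In the lithium borate, $\alpha$ falls from about 1.1 to about 0.3 with
increasing dose, while the decay turns from compressed to stretched
\cite{Martinelli} (see also \cite{Festi}).
d)~In other borates and in chalcogenides, $\tau(q)$ is modulated by the
structure factor \cite{Holzweber,Festi}.

On the theoretical side, the exponents have been computed for particular
mechanisms: growing stress dipoles \cite{Bouchaud}, intermittent directed steps
\cite{Duri} and viscoelastic fronts \cite{Cao}. The closest general results
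belong to the theory of self-similar processes with stationary increments.
Maejima \cite{Maejima} showed that a finite moment of order $\gamma<1$ limits
the self-similarity index, here $1/\alpha$, to at most $1/\gamma$. This excludes
$\alpha<1<\beta$ if equation~\eqref{kww} holds exactly at all $q$ and $t$.
However, that argument rests on arbitrarily large displacements, and it does not
apply if the $q$-range is finite or if the decay starts with a small linear
term. O'Brien and Vervaat \cite{OBrien} bounded the concentration function of
the logarithm of such a process. To our knowledge, no optimal relation between
$\alpha$ and the width of the decay has been given.

In this paper, we derive such a relation for an arbitrary line shape and
construct the dynamics that attains it. We then obtain inequalities that need
only a finite $q$-range, and apply both results to the two glasses. The work is
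analytical, and no new data are presented.

\subsection*{Model}

Let $\bm r(t)$ be the trajectory of an atom chosen at random in the scattering
volume, and let $R_t=|\bm r(t)-\bm r(0)|$ for $t$ of either sign. We use three
hypotheses, and specify for each result which ones are needed.

\emph{H1 (stationary displacements).} The measured function is
$\Phi_q(t)=\langle\re^{\mathrm i\bm q\cdot[\bm r(s+t)-\bm r(s)]}\rangle$, and it
depends neither on $s$ nor on the direction of $\bm q$. Hence
\begin{equation}\label{sinc}
\Phi_q(t)=\langle\sinc(qR_t)\rangle,\qquad \sinc z=\sin z/z .
\end{equation}
Reading $\Phi_q$ as a displacement statistic is what underlies the
interpretation of $N_\text{units}$ and the analyses in
\cite{Dallari23,Bouchaud,Duri,Cao}. The motion may be non-Gaussian and
non-Markovian.

\emph{H2 (power law).} In suitable units, $\Phi_q(t)=f(q^\alpha t)$ for all
$q,t>0$, with $\alpha>0$. The shape $f$ is arbitrary, provided that
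$|1-f(x)|\leqslant Cx^\delta$ and $|f(x)|\leqslant Cx^{-\delta}$ for some
$C,\delta>0$.

To assign a shape parameter to any such $f$, we use its logarithmic moments, as
is done for relaxation spectra \cite{Zorn}. For $0<a<\delta$, let
\begin{equation}
m(a)=a\int_0^\infty x^{a-1}f(x)\,\rd x
=1+a\int_0^\infty x^{a-1}[f(x)-\Theta(1-x)]\,\rd x ,
\end{equation}
where $\Theta$ is the step function. The second form is analytic for
$|a|<\delta$. The number $\sigma^2=(\ln m)''(0)$ is the variance of $\ln x$ with
weight $-\rd f$, that is, the squared width of the decay on a logarithmic time
axis. A KWW function has $m(a)=\Gamma(1+a/\beta)$, so that
\begin{equation}\label{beta}
\sigma^2=\frac{\pi^2}{6\beta^2}\,.
\end{equation}
For other shapes, equation~\eqref{beta} is our definition of $\beta$. We shall
see that $\sigma^2>0$ even if $f$ oscillates.

\emph{H3 (no refractory period).} For any bounded, non-increasing function
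$k\geqslant0$ and any positive weight $w(\rd t)$ on $t>0$,
\begin{equation}\label{H3}
\langle B_-B_+\rangle\geqslant\langle B_+\rangle^2,\qquad
B_\pm=\int k(R_{\pm t})\,w(\rd t).
\end{equation}
The variables $B_-$ and $B_+$ measure how long the atom has stayed, and will
stay, near its present position. By H1 they have the same mean. Thus H3 says
that having just moved does not make an atom less likely to move again.

H3 holds whenever there is a variable $\omega$ such that, at given $\omega$, past
and future displacements are independent and $R_{-t}$ is distributed as $R_t$.
Indeed, $B_-$ and $B_+$ then have the same conditional mean $b(\omega)$, and
$\langle B_-B_+\rangle=\langle b^2\rangle\geqslant\langle b\rangle^2$. This is
the usual reflection-positivity argument. It applies in three cases.

a)~Photons are absorbed at Poisson times and displace the atom independently,
possibly on top of a drift and a diffusion. The rate, the step distribution and
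the drift may depend in any way on a frozen environment $\omega$, which can
include the local stress, the chemical species and the position in the beam.
This contains the independent-photon picture of $N_\text{units}$, the directed
steps of \cite{Duri} and the ballistic regime of \cite{Bouchaud}.

b)~The environment of case a) evolves on its own as a stationary reversible
Markov process, and $\omega$ is its state at $t=0$. At given $\omega$, its past
and future histories are independent copies of each other, and so are
$\bm r(0)-\bm r(-t)$ and $\bm r(t)-\bm r(0)$.

c)~The configuration $\omega$ of the whole sample follows a stationary Markov
dynamics with detailed balance, with arbitrary interactions.

\subsection*{Results and discussion}

Our main result is that H1, H2 and H3 imply
\begin{equation}\label{main}
\frac1{\beta^2}+\left(\frac32-\frac6{\pi^2}\right)\alpha^2\geqslant1 .
\end{equation}
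Conversely, every pair with $0<\alpha\leqslant1$ and $\beta>0$ that satisfies
equation~\eqref{main} is realised by a dynamics of type a). Without H3, one
still has
\begin{equation}\label{general}
\frac1{\beta^2}+\frac{\alpha^2}{2}\geqslant\frac6{\pi^2}\,.
\end{equation}
The resulting limits are listed in table~\ref{tab}.

\begin{table}[h]
\centering
\caption{\label{tab}Upper limit on $\beta$, rounded to two decimals.}
\medskip
\begin{tabular}{lccccc}
\hline
$\alpha$ & 0.3 & 0.5 & 0.7 & 0.9 & 1\\
\hline
H1, H2, H3 (optimal) & 1.04 & 1.13 & 1.33 & 1.90 & 3.04\\
H1, H2 & 1.33 & 1.44 & 1.66 & 2.22 & 3.04\\
\hline
\end{tabular}
\end{table}

\paragraph{Derivation of the optimal bound.}
We average $\Phi_q$ over $q$ with a weight that turns the oscillating kernel of
equation~\eqref{sinc} into an exponential. The weight
$P(q)=4q^2/[\pi(1+q^2)^2]$ satisfies
\begin{equation}\label{cauchy}
\int_0^\infty P(q)\sinc(qR)\,\rd q=\re^{-R},\qquad
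\int_0^\infty P(q)\,q^{-s}\,\rd q=\frac{1-s}{\cos(\pi s/2)}\quad(|s|<1).
\end{equation}
For small $a>0$, define
\begin{equation}\label{Mdef}
B_\pm=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}\re^{-R_{\pm t}}\,\rd t,\qquad
M(a)=\langle B_\pm\rangle .
\end{equation}
Since $\langle\re^{-R_t}\rangle=\int P(q)f(q^\alpha t)\,\rd q$, and the integrals
converge absolutely,
\begin{equation}\label{M}
M(a)=\frac{m(a)}{\Gamma(1+a)}\,\frac{1-\alpha a}{\cos(\pi\alpha a/2)}\,.
\end{equation}
The right-hand side is analytic at $a=0$, where it equals 1.

The triangle inequality gives $R_{-s}+R_t\geqslant|\bm r(t)-\bm r(-s)|$, and by
H1 the last distance is distributed as $R_{s+t}$. Therefore,
\begin{equation}\label{super}
\langle B_-B_+\rangle\leqslant\frac1{\Gamma(a)^2}\int_0^\infty\!\!\int_0^\infty
(st)^{a-1}\langle\re^{-R_{s+t}}\rangle\,\rd s\,\rd t=M(2a),
\end{equation}
where the integration at fixed $s+t$ is Euler's beta integral. This step is
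borrowed from the moment inequalities for ``new worse than used'' lifetimes
\cite{Barlow}. Now $M(2a)-M(a)^2=a^2(\ln M)''(0)+O(a^3)$. Using
equation~\eqref{M} and $(\ln\Gamma)''(1)=\pi^2/6$, we obtain
\begin{equation}\label{cov}
\langle B_-B_+\rangle-\langle B_+\rangle^2\leqslant
a^2\left[\sigma^2+\left(\frac{\pi^2}4-1\right)\alpha^2-\frac{\pi^2}6\right]
+O(a^3).
\end{equation}
Under H3 the left-hand side is non-negative for all small $a$, and hence so is
the square bracket. With equation~\eqref{beta}, this proves
equation~\eqref{main}.

H3 entered only in the last step. A dynamics that obeys H1 and H2 and violates
equation~\eqref{main} must therefore have anticorrelated past and future
mobilities, by at least the amount given in equation~\eqref{cov}.

Isotropy affects only the coefficient. For a fixed direction of $\bm q$, let
$R_t$ be the modulus of the displacement along it, and apply the argument to
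$\operatorname{Re}\Phi_q=\langle\cos qR_t\rangle$ with $P(q)=2/[\pi(1+q^2)]$.
The factor $1-s$ then disappears from equation~\eqref{cauchy}, and the bound
becomes $\beta^{-2}+3\alpha^2/2\geqslant1$, or $\beta<1.27$ at $\alpha=1/2$.

\paragraph{The dynamics that attains the bound.}
Let $0<\alpha<1$. Give each atom a frozen, uniformly distributed direction
$\bm n$. Photons are absorbed uniformly in space and time, and one absorbed at
a distance $d$ pushes the atom along $\bm n$ by an amount proportional to
$d^{-3/\alpha}$. Pushes longer than $\ell$ then occur at a rate proportional to
$\ell^{-\alpha}$. Their sum $Y(t)$ is a one-sided stable process
\cite{Samorodnitsky}, with $\langle\re^{-uY(t)}\rangle=\exp(-u^\alpha t)$ for
$\operatorname{Re}u\geqslant0$ in suitable units. Setting
$u=-\mathrm i\bm q\cdot\bm n$ and averaging over $\bm n$, we find that H2 holds
with
\begin{equation}\label{extremal}
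f(x)=\int_0^1\exp\left(-x\mu^\alpha\cos\frac{\pi\alpha}2\right)
\cos\left(x\mu^\alpha\sin\frac{\pi\alpha}2\right)\rd\mu .
\end{equation}
For $\alpha=1$ we take a pure drift, $Y(t)=t$, and $f(x)=\sinc x$. In all cases
$|1-f|\leqslant x$ and $f=O(x^{-1/\alpha})$.

For this dynamics $\langle\re^{-R_t}\rangle=\re^{-t}$. Thus $M(a)\equiv1$, and
equation~\eqref{main} is an equality. Next, multiply the rate of each atom by an
independent, frozen, log-normal factor $\lambda$. This preserves the three
hypotheses and the value of $\alpha$, and multiplies $m(a)$ by
$\langle\lambda^{-a}\rangle$. It therefore adds $\Var\ln\lambda$ to $\sigma^2$,
and produces every smaller value of $\beta$. For $0<\alpha\leqslant1$,
equation~\eqref{main} thus describes exactly the set of possible exponents.

\paragraph{Arbitrary stationary motion.}
We now drop H3 and prove equation~\eqref{general}. By H2, $R_t$ is distributed
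as $t^{1/\alpha}Z$, where $Z=R_1$, and $Z>0$ because $f$ vanishes at infinity.
Equation~\eqref{Mdef} then gives
$M(a)=\Gamma(1+\alpha a)\langle Z^{-\alpha a}\rangle/\Gamma(1+a)$. We compare
this with equation~\eqref{M} and take two logarithmic derivatives as $a\to0^+$.
The variance of $\ln Z$ is finite by Fatou's lemma, and
\begin{equation}\label{logZ}
\sigma^2=\alpha^2\left(\Var\ln Z+1-\pi^2/12\right)>0 .
\end{equation}

Let $U$ be uniform on $(0,1)$ and independent of $Z$, and set $T=(U/Z)^\alpha$.
Since $\Var\ln U=1$,
\begin{equation}\label{logT}
\Var\ln T=\sigma^2+\pi^2\alpha^2/12 .
\end{equation}
The probability that $T\leqslant t$ is $D(t)=\langle\min(R_t,1)\rangle$. This
function is continuous and vanishes at $t=0$. By H1 and the triangle inequality,
$D(t)\leqslant D(s)+D(t-s)$ for $0<s<t$.

Integrating over $s$ gives $tD(t)\leqslant2I(t)$, where
$I(t)=\int_0^tD(s)\,\rd s$. Hence $I(t)/t^2$ is non-increasing, and an
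integration by parts yields
\begin{equation}\label{J}
J(t)\equiv\int_0^t\frac{D(s)}s\,\rd s=\frac{I(t)}t+\int_0^t\frac{I(s)}{s^2}\,\rd s
\geqslant\frac{2I(t)}t\geqslant D(t).
\end{equation}
Neither this inequality nor $\Var\ln T$ depends on the unit of time, so we may
take $\langle\ln T\rangle=-1$. Then
\begin{align}
\Var\ln T&\geqslant\left\langle[1+\ln\min(T,1)]^2\right\rangle
=1-2\int_0^1D(t)(1+\ln t)\frac{\rd t}t\nonumber\\
&=1+2\int_0^1[J(t)-D(t)]\frac{\rd t}t\geqslant1 .
\end{align}
Together with equation~\eqref{logT}, this is equation~\eqref{general}. It is
attained at $\alpha=1$ by the pure drift. We do not claim that it is optimal for
$\alpha<1$.

\paragraph{Comparison with the two glasses.}
The lithium-borate exponents satisfy both bounds. In fact, a standard
construction \cite{Samorodnitsky} reproduces equation~\eqref{kww} exactly.
Pushes proportional to $d^{-6}$ in independent random directions give
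$\exp(-\lambda q^{1/2}t)$, and a frozen rate with
$\langle\re^{-u\lambda}\rangle=\exp(-u^\beta)$ then gives any $\beta<1$. This
shows that the law is possible, although it does not identify the mechanism.

The nominal exponents of silica, $(1/2,3/2)$, violate both bounds. Under H3,
$\beta=1.5$ requires $\alpha>0.78$, which lies outside the whole interval
$0.5\pm0.2$. No choice of step distribution, frozen stress or beam profile can
change this.

Equation~\eqref{main} also links the two trends observed in \cite{Martinelli}. A
decay with $\beta=2$ needs $\alpha>0.91$, and by the time $\alpha$ has fallen to
0.3, $\beta$ must be below 1.05. Within our hypotheses, the loss of the ballistic
scaling forces the loss of the compressed shape.

\paragraph{A finite range of wave-vectors.}
An experiment cannot establish H2 at all $q$. We therefore drop H2 and consider
a window as wide as that of \cite{Dallari19}, namely $1\leqslant q\leqslant22$
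in units of its lower edge. Nothing is assumed about the values of $\Phi_q$
outside it. Let $\varphi_q(t)=\exp[-(q^\alpha t)^{3/2}]$ be the law fitted to
silica. We prove two statements.
\begin{itemize}
\item[(i)] Under H1 alone, $\Phi_q$ cannot equal $\varphi_q$ on the window for
any $0\leqslant\alpha\leqslant0.7$.
\item[(ii)] Under H1 and H3, and for $\alpha=1/2$, $|\Phi_q-\varphi_q|$ exceeds
0.01 somewhere in the window at one of the two delays $t_0$ and $4t_0$, where
$4t_0=2.75^{-1/2}$ is the relaxation time at $q=2.75$.
\end{itemize}

Let $k(R)>0$ be non-increasing and log-concave, with $k(0)=1$, and let
$K(R)=k(R/2)^2$. Log-concavity and the triangle inequality give
$k(R_{-t})k(R_t)\leqslant K(|\bm r(t)-\bm r(-t)|)$. We average this, and use
either $xy\geqslant x+y-1$ for $x,y\in[0,1]$, or equation~\eqref{H3}:
\begin{align}
1-\langle K(R_{2t})\rangle&\leqslant2[1-\langle k(R_t)\rangle]
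&&\text{(H1)},\label{lin}\\
\langle K(R_{2t})\rangle&\geqslant\langle k(R_t)\rangle^2
&&\text{(H1, H3)}.\label{quad}
\end{align}
For a Gaussian kernel, the averages are weighted means of the data around
$q\sim\kappa$:
\begin{equation}
G_\kappa(t)\equiv\langle\re^{-\kappa^2R_t^2/2}\rangle
=\int_0^\infty W(\chi)\,\Phi_{\kappa\chi}(t)\,\rd\chi,\qquad
W(\chi)=\sqrt{2/\pi}\,\chi^2\re^{-\chi^2/2}.
\end{equation}
The moments of $W$ are $\mu_p=2^{p/2}\Gamma(\frac{3+p}2)/\Gamma(\frac32)$, and
its weight below $\chi$ is at most $0.266\chi^3$.

To prove (i), take $k(R)=(\re^{-y^2}+\re^{-4y^2})/2$ with $y=3R/\sqrt2$. The
second derivative of $-\ln k$ has the sign of $\re^u+4\re^{-u}+5-6u$, where
$u=3y^2$. This is positive because $\re^u-6u\geqslant6-6\ln6>-5$, so $k$ is
log-concave. With $\bar G=1-G$, equation~\eqref{lin} reads
\begin{equation}\label{test}
\tfrac14\left[\bar G_{3/\sqrt2}(2t)+2\bar G_{3\sqrt5/2}(2t)
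+\bar G_{3\sqrt2}(2t)\right]\leqslant\bar G_3(t)+\bar G_6(t).
\end{equation}
Divide by $t^{3/2}$, let $t\to0$, and set $p=3\alpha/2\leqslant1.05$. If
$\Phi_q=\varphi_q$ held at all $q$, the right-hand side would tend to
$\Lambda(p)=\mu_p3^p(1+2^p)$ and the left-hand side to $\xi(p)\Lambda(p)$, where
\begin{equation}
\xi(p)=\frac{2^{-p}+2(5/8)^{p/2}+1}{\sqrt2\,(2^{-p/2}+2^{p/2})}\,.
\end{equation}
For $p\geqslant0$, $\Lambda$ increases and $\xi$ decreases. We have
$\Lambda(0)=2$, $\Lambda(0.9)>11.6$, $\xi(0.9)>1.06$ and $\xi(1.05)>1.009$.
Treating $[0,0.9]$ and $[0.9,1.05]$ separately, we see that the left-hand side
would exceed the right-hand side by more than 0.1.

It remains to bound the effect of the wave-vectors outside the window.
Equation~\eqref{sinc} gives
\begin{equation}
0\leqslant1-\Phi_q\leqslant
\begin{cases}
1.4\,(1-\Phi_1), & q<1,\\
(q/22)^2(1-\Phi_{22}), & q>22.
\end{cases}
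\end{equation}
The first case holds because $1-\sinc z$ increases up to $z=\pi$ and then stays
between 0.871 and 1.218. The second holds because $(1-\sinc z)/z^2$ is
decreasing. There are three corrections.
\begin{itemize}
\item On the left of equation~\eqref{test}, the weight below $q=1$ is less than
0.0114, and $q>22$ contributes less than $2\cdot10^{-4}$. This side loses at
most $2^{3/2}\cdot0.0114+2\cdot10^{-4}<0.033$.
\item On the right, the weight below $q=1$ is less than 0.0111, so the gain is
at most $1.4\cdot0.0111<0.016$.
\item On the right, the weighted integral of $(q/22)^2-1$ over $q>22$ is less
than $6\cdot10^{-4}$, so the gain is at most $22^p\cdot6\cdot10^{-4}<0.016$.
\end{itemize}
Their sum is below 0.1. Equation~\eqref{test} is therefore violated, which
proves (i).

To prove (ii), apply equation~\eqref{quad} twice with a Gaussian $k$:
\begin{equation}\label{four}
G_{\kappa/2}(4t)\geqslant G_{\kappa/\sqrt2}(2t)^2\geqslant G_\kappa(t)^4 .
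\end{equation}
Choose $\kappa=5.5$ and $t=t_0$. If $\varphi_q$ held at all $q$, we would have
$G_\kappa(t_0)=g(2^{-9/4})$ and $G_{\kappa/2}(4t_0)=g(1)$, where
\begin{equation}
g(x)=\int_0^\infty W(\chi)\,\re^{-x\chi^{3/4}}\rd\chi
=\sum_{n\geqslant0}\frac{(-x)^n}{n!}\,\mu_{3n/4}\,.
\end{equation}
Partial sums ending at odd $n$ are lower bounds, and those ending at even $n$
are upper bounds. Stopping at $n=3$ and $n=8$, respectively, gives
$g(2^{-9/4})>0.7486$ and $g(1)<0.2740$.

Suppose that $|\Phi_q-\varphi_q|\leqslant0.01$ in the window at both delays. For
$G_\kappa$, the weight outside the window is less than 0.0028, and there
$\Phi_q-\varphi_q>-1.22$. Thus $G_\kappa(t_0)>0.735$. For $G_{\kappa/2}$, the
weight below $q=1$ is less than 0.0128, and there
$\Phi_q-\varphi_q\leqslant1-\varphi_1(4t_0)<0.375$. The weight above $q=22$ is
less than $10^{-12}$. Thus $G_{\kappa/2}(4t_0)<0.289$. Since $0.735^4>0.291$,
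this contradicts equation~\eqref{four} and proves (ii).

These statements concern the fitted law. Statement (i) takes it literally at
short times, and statement (ii) only guarantees a deviation of one percent.
Moreover, a least-squares fit to a curve that is not of KWW form need not return
the $\beta$ of equation~\eqref{beta}. Whether the measured curves themselves
violate the inequalities can only be decided from the raw data, which we have
not analysed. Equations~\eqref{test} and \eqref{four} can be applied to such
data without choosing a line shape.

\paragraph{A collective alternative.}
X-PCS measures a density correlation, and H1 can fail for it. The following
example shows that the silica law is then possible. Place atoms on a cubic
lattice of density $\rho$, with sites $\bm X$, and give them stationary Gaussian
displacements of zero mean and covariance
\begin{equation}
\langle u_i(\bm X,t)u_j(\bm 0,0)\rangle=\frac{S_0}\rho
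\int_{q_1<Q<q_2}\frac{\rd^3Q}{(2\pi)^3}\,\frac{Q_iQ_j}{Q^4}\,
\varphi_Q(t)\,\re^{\mathrm i\bm Q\cdot\bm X},
\end{equation}
where $q_2<\pi\rho^{1/3}$. This is an admissible covariance for any KWW function
$\varphi_Q$ with $\beta\leqslant2$, since such a function is positive definite
in $t$ \cite{Samorodnitsky}. Let $c(\bm X,t)$ be its contraction with $q_iq_j$,
and let $c_0=c(\bm 0,0)$, so that $|c|\leqslant c_0$.

As in the theory of thermal diffuse scattering, the density correlation for
$q_1<q<q_2$ is $\re^{-c_0}\sum_{\bm X}\re^{\mathrm i\bm q\cdot\bm X}(\re^c-1)$.
The term of the sum that is linear in $c$ equals $S_0\varphi_q(t)$. By
Parseval's identity, the remainder is at most
\begin{equation}
\frac{\re^{c_0}}2\sum_{\bm X}c^2\leqslant\eta S_0,\qquad
\eta=\frac{\re^{c_0}S_0\,q^4}{20\pi^2\rho\,q_1}\,.
\end{equation}
The normalised correlation thus differs from $\varphi_q(t)$ by at most
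$2\eta/(1-\eta)$. At the same time, the trace of the covariance gives
$\langle R_t^2\rangle\leqslant S_0(q_2-q_1)/(\pi^2\rho)$ for all $t$.

For illustration, take $\rho=66$~nm$^{-3}$, $S_0=0.03$, $q_1=0.1$~nm$^{-1}$ and
$q_2=2.2$~nm$^{-1}$, again a factor of 22. Then $c_0<10^{-4}$, and the stretched
and the compressed laws are both reproduced to within 0.0011. The
root-mean-square displacement never exceeds 0.01~nm, although $1/q$ reaches
10~nm. Here $\varphi_q$ is an input, so the example does not explain the
exponents. It does show that a complete decay at small angles is not, by itself,
evidence of displacements of order $1/q$.

\section*{Conclusions}

We have shown that, for stationary atomic displacements, the wave-vector
exponent limits how compressed the decay can be. In the absence of a refractory
period, and in particular for photons acting independently, the possible
exponents with $\alpha\leqslant1$ are exactly those of equation~\eqref{main}.
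The boundary is reached by directed L\'evy flights. The derivation does not use
the origin of the motion, and applies equally to tracers in gels and other
jammed systems.

The common $q^{-1/2}$ law of \cite{Dallari19} therefore has a different status in
the two glasses. In the lithium borate it is compatible with atoms displaced by
independent photons. In silica, combined with $\beta=3/2$, it is incompatible
with every stationary displacement statistic, even on a finite $q$-range.

Two possibilities remain. The first is that the constant exponents fitted to
silica only summarise a crossover, a different line shape or a non-stationary
response. The second is that the decay is collective, in which case
$N_\text{units}$ does not count atoms moved by $1/q$. Such a collective process
could not be an overdamped Markov dynamics with detailed balance, whose
correlations are positive mixtures of exponentials. The microscopic origin of
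the exponent $1/2$ remains open. Testing equations~\eqref{test} and \eqref{four}
on silica, in a dose interval where the two-time correlation is stationary,
would help to distinguish these possibilities.

\end{document}
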